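\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title{Exact distance coloring in trees by counting leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $q\ge 3$ and let $d$ be even. Bousquet, Esperet, Harutyunyan and de
Joannis de Verclos showed that $\Theta(d/\log d)$ colors are necessary and
sufficient to color the $q$-regular tree with no monochromatic pair of
vertices at distance exactly $d$. We give a simpler proof of their
theorem, with the same explicit bounds. The lower bound comes down to the
fact that a tree with little branching has few leaves. Using this fact
once more, we also close the factor of 8 between their bounds: the number
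of colors needed is $(1+o(1))\tfrac{d\log(q-1)}{\log d}$.
\end{abstract}

\maketitle

\section{Introduction}

How many colors does it take to color a metric space $X$ if no two points
at distance exactly $d$ may share a color? We write $\chi(X,d)$ for this
number. For the Euclidean plane this is the Hadwiger--Nelson problem. For
the hyperbolic plane $\mathbb{H}^2$, Kloeckner~\cite{Klo} and Parlier and
Petit~\cite{PP} gave upper bounds linear in $d$, and Voronov~\cite{Vor}
recently showed that $\chi(\mathbb{H}^2,d)=d^{1+o(1)}$. His lower bound
relies on a discrete version of the problem, in which $X$ is a tree with
its graph distance.

Let $q\ge 3$ and let $T_q$ be the infinite tree in which all degrees are
equal to $q$. Since trees are bipartite, only even values of $d$ are of
interest. For these, upper bounds on $\chi(T_q,d)$ linear in $d$ follow
from~\cite{PP} and from the work of Van den Heuvel, Kierstead and
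Quiroz~\cite{HKQ}. The order of magnitude was found by Bousquet, Esperet,
Harutyunyan and de Joannis de Verclos~\cite{BEHJ}, whose main theorem is
that
\begin{equation}\label{eq:main}
\frac{d\log(q-1)}{4\log(d/2)+4\log(q-1)}\le \chi(T_q,d)\le
(2+o(1))\frac{d\log(q-1)}{\log d}.
\end{equation}
Here and below, $o(1)$ refers to $d\to\infty$ with $q$ fixed. Their lower
bound already holds in the complete $(q-1)$-ary tree of depth $d$. In this
note we give a simpler proof of~\eqref{eq:main}, including this finite
form of the lower bound.

\medskip

The hard part of~\eqref{eq:main} is the lower bound. The proof
in~\cite{BEHJ} follows a random walk down the tree and builds an auxiliary
graph at each step. It shows that an energy, exponential in the degrees of
this graph, does not increase in expectation, and concludes with Jensen's
inequality. The shortest version that we know is Voronov's~\cite[Proposition
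2]{Vor}, for binary trees, which uses the same graphs, energy and convexity
step. Our proof needs none of these. We keep the starting point
of~\cite{BEHJ}, which is to average over the branches of the tree, one
color at a time, and to note that two occurrences of a color prevent
branching at a certain depth (Claim~\ref{cl:split} below). The new step is
to fix the depth of one of the two occurrences. The branches on which the
color appears at this depth, and at many others, form a subtree with little
branching, and it only remains to count its leaves.

For the upper bound we use essentially the coloring of~\cite{BEHJ}, and
only shorten its verification.

\medskip

It was shown in~\cite{BEHJ} that the lower bound answers a question of Van
den Heuvel and Naserasr~\cite[Problem 11.1]{NO}: the numbers $\chi(G,d)$,
with $G$ planar and $d$ odd, are unbounded. We recover this at the end of
Section~\ref{sec:exact}.

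\medskip

Finally, in Section~\ref{sec:sharp}, which is not needed
for~\eqref{eq:main}, we refine the count and obtain
$$\chi(T_q,d)=(1+o(1))\frac{d\log(q-1)}{\log d}.$$
To our knowledge, the constant had not been determined before.

\section{Exact distance coloring}\label{sec:exact}

From now on $q\ge 3$ is an integer and $d\ge 2$ is an even integer, and we
set $b=q-1$ and $n=d/2$. We denote by $T_q^h$ the rooted tree in which
every vertex of depth less than $h$ has $b$ children, and whose $b^h$
leaves have depth $h$ (the root has depth $0$). Every vertex counts as one
of its own ancestors and descendants. Passing to a subtree does not change
distances, so $\chi(T_q^h,d)\le\chi(T_q,d)$.

\medskip

We begin with the upper bound. The statement below contains~\cite[Theorem
2.1]{BEHJ}, whose hypothesis $kb^{k-1}\le d$ implies $k\le d/2$.

\begin{theorem}\label{thm:up}
For every integer $1\le k\le d/2$, we have $\chi(T_q,d)\le
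b^k+b^{\lfloor k/2\rfloor}+\tfrac dk$. Consequently, $\chi(T_q,d)\le
(1+o(1))\tfrac{d}{\log_b d}$.
\end{theorem}

\begin{proof}
A finite subtree of $T_q$, rooted at one of its leaves, has at most $b$
children per vertex, so it embeds among the vertices of depth at least $n$
of some $T_q^h$. By the De Bruijn--Erd\H{o}s theorem~\cite{BE} (a graph is
$C$-colorable if all its finite subgraphs are), it is enough to color these
vertices.

Call a vertex of $T_q^h$ \emph{special} if $k$ divides its depth. Two
distinct special vertices are in \emph{conflict} if they are at distance at
most $2k$, or if one is an ancestor of the other at distance less than
$d+k$. Among the special vertices that are no deeper than a given special
vertex $u$, those in conflict with $u$ are:
\begin{itemize}
\item at most $\lceil d/k\rceil$ ancestors of $u$;
\item at most $b^k-1$ vertices at the depth of $u$;
\item at most $b^{\lfloor k/2\rfloor}-1$ other vertices, which lie $k$
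  levels above $u$ and within distance $k$ of the ancestor of $u$ on that
  level.
\end{itemize}
So we can color the special vertices greedily, in order of increasing depth,
with at most $b^k+b^{\lfloor k/2\rfloor}+\tfrac dk$ colors, in such a way
that vertices in conflict get different colors.

A vertex $x$ of depth at least $n$ has a unique special ancestor whose
distance from $x$ lies in $[n-k,n-1]$. In the final coloring, $x$ receives
the greedy color of this ancestor. Let $x$ and $y$ be at distance $d$, and
let $u$ and $v$ be the corresponding ancestors. Then $u\ne v$, since
$2(n-1)<d$. If one of $u,v$ is an ancestor of the other, their distance is
the difference of their depths, which is at most $d+k-1$. Otherwise the
path from $x$ to $y$ goes through $u$ and $v$, so their distance is at most
$d-2(n-k)=2k$. In both cases $u$ and $v$ are in conflict, so $x$ and $y$
have different colors.

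For the second statement, put $L=\log_b d$ and $k=\lfloor L-2\log_b
L\rfloor$. Then $b^k\le d/L^2$ and $d/k=(1+o(1))d/L$.
\end{proof}

The gain over the constant 2 in~\eqref{eq:main} comes only from taking a
slightly smaller $k$ than in~\cite{BEHJ}. A similar choice is made
in~\cite[Section 3]{Vor} for the hyperbolic plane.

\medskip

We turn to the lower bound. For a set $X$ of leaves of $T_q^h$, let $T[X]$
be the union of the paths from the root to the elements of $X$. A vertex is
\emph{thin} in $T[X]$ if it has exactly one child in $T[X]$. The following
is a special case of Kraft's inequality~\cite{Kra}.

\begin{obs}\label{obs:thin}
If every element of $X$ has at least $k$ ancestors that are thin in $T[X]$,
then $|X|\le b^{h-k}$.
\end{obs}

Indeed, contracting the edge between each thin vertex and its child gives a
tree with $|X|$ leaves, depth at most $h-k$, and at most $b$ children per
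vertex.

\begin{theorem}\label{thm:low}
For all integers $1\le m\le n$ and $h\ge n+2m-2$, we have
$\chi(T_q^h,d)\ge\tfrac{m}{1+\log_b m}$. In particular,
$$\chi(T_q^d,d)\ge\frac{d\log(q-1)}{4\log(d/2)+4\log(q-1)}.$$
\end{theorem}

\begin{proof}
Take a coloring of $T_q^h$ with no monochromatic pair at distance $d$. For
a leaf $w$ and an integer $0\le s<m$, let $w_s$ be the ancestor of $w$ at
depth $n+2s$. Fix a color, and let $A_w$ be the set of all $s$ such that
$w_s$ has this color. Put $k=1+\lfloor\log_b m\rfloor$. We will show that
$\sum_w|A_w|\le kb^h$. As there are $mb^h$ pairs $(w,s)$ in all, it follows
that at least $m/k$ colors are used.

\begin{claim}\label{cl:split}
If $s\in A_w$ and $t\in A_{w'}$, then the deepest common ancestor of $w$
and $w'$ does not have depth $s+t$.
\end{claim}

Suppose it does. Since $|s-t|<n$, both $w_s$ and $w'_t$ lie strictly below
this ancestor, under different children. Their distance is therefore
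$(n+2s)+(n+2t)-2(s+t)=d$, although they have the same color. This proves
the claim.

\medskip

Let $X_s$ be the set of leaves $w$ such that $A_w$ contains $s$ and at
least $k-1$ larger elements. For each leaf $w$, all but at most $k-1$
elements $s$ of $A_w$ satisfy $w\in X_s$. Hence
\begin{equation}\label{eq:count}
\sum_w|A_w|\le (k-1)b^h+\sum_{s=0}^{m-1}|X_s|.
\end{equation}
Let $w\in X_s$ and $t\in A_w$. By Claim~\ref{cl:split}, the path to a leaf
of $X_s$ cannot leave the path to $w$ at depth $s+t$, so the ancestor of
$w$ at this depth is thin in $T[X_s]$. There are at least $k$ choices for
$t$, and Observation~\ref{obs:thin} gives $|X_s|\le b^{h-k}$. Since $m\le
b^k$, the right-hand side of~\eqref{eq:count} is at most $kb^h$, as
required.

The second statement is the case $h=d$ and $m=\lceil d/4\rceil$, for which
$d/4\le m\le d/2$.
\end{proof}

Theorems~\ref{thm:up} and~\ref{thm:low} together prove~\eqref{eq:main}.

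\medskip

The application to planar graphs goes as in~\cite{BEHJ}. Let $U_3^h$ be the
binary tree $T_3^h$ with an extra edge between every two siblings. Its
blocks are triangles, so it is outerplanar. If neither of two vertices is
an ancestor of the other, then their distance in $U_3^h$ is one less than
in $T_3^h$. The proof of Theorem~\ref{thm:low} only compares the colors of
such pairs, so it also gives the following.

\begin{corollary}
For every odd integer $\ell\ge 1$, we have
$\chi(U_3^{\ell+1},\ell)\ge\tfrac{\ell+1}{4\log_2(\ell+1)}$.
\end{corollary}

\section{Sharp asymptotics}\label{sec:sharp}

With $m=n$, Theorem~\ref{thm:low} is within a factor $2+o(1)$ of
Theorem~\ref{thm:up}. The remaining factor is lost because we found thin
vertices only at the depths $s+t$ with $s$ fixed. We now also use the
depths $t+\max A_w$, which almost doubles their number.

\begin{theorem}\label{thm:sharp}
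We have $\chi(T_q,d)\ge\tfrac{d}{3+\log_b d}$. Consequently,
$\chi(T_q,d)=(1+o(1))\tfrac{d\log(q-1)}{\log d}$.
\end{theorem}

\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:low}, now with $m=n$,
$h=3n$ and $k=\lceil(1+\log_b d)/2\rceil$. Inequality~\eqref{eq:count}
still holds, and we improve the bound on its last term.

\begin{claim}\label{cl:sharp}
For every $0\le s<m$, we have $|X_s|\le 2b^{h-2k+1}$.
\end{claim}

For $w\in X_s$, put $t_w=\max A_w$ and let $z_w$ be the ancestor of $w$ at
depth $s+t_w$. As we have seen, the ancestors of $w$ at the depths $s+t$
with $t\in A_w$ are thin in $T[X_s]$. So $z_w$ is thin in $T[X_s]$, and so
are at least $k-1$ of its proper ancestors. For $j\ge k-1$, let $Y_j$ be
the set of leaves $w\in X_s$ such that exactly $j$ proper ancestors of
$z_w$ are thin in $T[X_s]$. These sets partition $X_s$.

Let $w\in Y_j$, and suppose that $w'\in Y_j$ is a descendant of $z_w$. Both
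$z_w$ and $z_{w'}$ are the $(j+1)$-th thin vertex of $T[X_s]$ on the path
from the root to $w'$. Thus they are equal, and $t_w=t_{w'}\in A_{w'}$.

Now take any $t\in A_w$ with $t\ge s$. The ancestor of $w$ at depth $t_w+t$
is a descendant of $z_w$, so every leaf $w'\in Y_j$ below it satisfies
$t_w\in A_{w'}$. By Claim~\ref{cl:split}, this ancestor is thin in
$T[Y_j]$. There are at least $k$ choices for $t$. In addition, the $j$
proper ancestors of $z_w$ that are thin in $T[X_s]$ remain thin in
$T[Y_j]$. So $w$ has at least $j+k$ ancestors that are thin in $T[Y_j]$,
and Observation~\ref{obs:thin} gives $|Y_j|\le b^{h-j-k}$. Summing over
$j\ge k-1$ and using $b\ge 2$ proves the claim.

\medskip

Since $2m=d\le b^{2k-1}$, Claim~\ref{cl:sharp} and~\eqref{eq:count} give
$\sum_w|A_w|\le kb^h$ again. The number of colors is therefore at least
$m/k\ge d/(3+\log_b d)$. The matching upper bound is
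Theorem~\ref{thm:up}.
\end{proof}

\end{document}
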